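\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Tur}{\textup{T}}
\newcommand{\SJT}{\textup{SJT}}
\newcommand{\halt}{\emptyset'}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\fin}{\mathtt{fin}}
\newcommand{\hold}{\mathtt{hold}}
\newcommand{\conc}[2]{{#1}^\frown{#2}}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{SJT upper cones and superhigh sets}
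\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a $\Delta^0_2$ set. If $B$ is superhigh, then some superhigh c.e.\ set is computable from every c.e.\ set which is SJT-above $B$. If not, then the c.e.\ sets SJT-above $B$ include a minimal pair. This determines exactly which $\Delta^0_2$ sets can replace the halting problem in a theorem of Downey and Greenberg. When $B$ is superhigh and c.e., its SJT upper cone in the c.e.\ sets is an intersection of Turing upper cones.
\end{abstract}

\maketitle

\section{Introduction}

Lowness notions from algorithmic randomness often come with a way of comparing oracles which is coarser than Turing reducibility. One would like to know how much computational information survives such a comparison. We study this for the reducibility associated with strong jump-traceability. Given a set $B$, must the c.e.\ sets which lie above $B$ in this weak sense compute a common noncomputable set? For $\Delta^0_2$ sets $B$ we give a complete answer, and it depends only on the truth-table degree of the jump of $B$.

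The reducibility is defined in terms of tracing.

\begin{definition}
An \emph{order function} is a computable, nondecreasing, unbounded function with positive values. A sequence $\seq{T(z)}_{z<\w}$ of finite sets is a \emph{trace} for a partial function $\psi$ if $\psi(z)\in T(z)$ whenever $\psi(z)$ is defined. It is an \emph{$h$-trace} if $|T(z)|\le h(z)$ for all $z$, and it is \emph{$A$-c.e.}\ if its terms are uniformly c.e.\ in $A$.
\end{definition}

\begin{definition}[Nies {\cite[8.4.37]{Nies}}]
We write $B\le_\SJT A$ if for every order function $h$, every $B$-partial computable function has an $A$-c.e.\ $h$-trace.
\end{definition}

This relation is transitive and is implied by Turing reducibility. The sets $B\le_\SJT\emptyset$ are the \emph{strongly jump-traceable} sets of Figueira, Nies and Stephan \cite{FNS}, whose theory is surveyed in \cite{GT}. Greenberg, Nies and Turetsky \cite{GNT} have recently characterised the reducibility on the $K$-trivial sets.

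Let $J^X(\seq{e,x})=\Phi_e^X(x)$, where $\seq{\Phi_e}$ lists the Turing functionals and $\seq{\cdot,\cdot}$ is Cantor's pairing function. To show that $B\le_\SJT A$ it is enough to trace $J^B$ at every order, since for each $e$ and each order function $h$ there is an order function $h'$ with $h'(\seq{e,x})\le h(x)$. Our object of study is the upper cone
\[ \CC(B)=\{A \,:\, A\text{ is c.e.\ and }B\le_\SJT A\}. \]
The members of $\CC(\halt)$ are the \emph{SJT-hard} c.e.\ sets.

\begin{theorem}[Downey and Greenberg \cite{DG}]\label{thm_DG}
The class $\CC(\halt)$ has a noncomputable c.e.\ lower bound under Turing reducibility.
\end{theorem}

Downey and Greenberg deduced that the pseudo-jump inversion of Jockusch and Shore \cite{JS} cannot always be combined with upper cone avoidance, even for operators which are increasing on all sets. This answered a question from \cite{CDJL}. The strengthening of Theorem~\ref{thm_DG} in which the lower bound is superhigh is, to our knowledge, due to Diamondstone, Downey, Greenberg and Turetsky.

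Here a set $B$ is \emph{superhigh} if $\emptyset''\le_{\textup{tt}}B'$ (Mohrherr \cite{Mohrherr}). Below $\halt$, superhighness too is a matter of tracing. We use the following result, which is also discussed in \cite{KN}.

\begin{theorem}[Simpson \cite{Simpson}; Cole and Simpson \cite{CS}]\label{thm_CS}
A $\Delta^0_2$ set $B$ is superhigh if and only if $J^{\halt}$ has a $B$-c.e.\ $g$-trace for some computable function $g$.
\end{theorem}

Thus superhighness asks for one computable bound, which may grow very fast, while SJT-hardness asks for arbitrarily slow ones. The difference matters: Ng \cite{Ng} built a minimal pair of superhigh c.e.\ sets. So Theorem~\ref{thm_DG} fails for the class of all superhigh c.e.\ sets, and some superhigh c.e.\ set is not SJT-hard. Nevertheless, we show that the cone above any \emph{one} superhigh $\Delta^0_2$ set behaves like the cone above $\halt$, and that no other $\Delta^0_2$ set has this property.

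\begin{theorem}\label{thm_main}
The following are equivalent for a $\Delta^0_2$ set $B$.
\begin{enumerate}
\item $B$ is superhigh.
\item Some superhigh c.e.\ set is computable from every member of $\CC(B)$.
\item Some noncomputable set is computable from every member of $\CC(B)$.
\item $\CC(B)$ does not contain a minimal pair.
\end{enumerate}
\end{theorem}

The class $\CC(B)$ always contains $\CC(\halt)$, and the containment is proper whenever $B$ is c.e.\ and not SJT-hard. For c.e.\ sets $B$ we obtain more: the lower bounds of $\CC(B)$ are rich enough to determine it. Let $\II(B)$ be the ideal of c.e.\ sets which are computable from every member of $\CC(B)$.

\begin{theorem}\label{thm_ce}
Let $B$ be a superhigh c.e.\ set. For every order function $h$ there is some $E\in\II(B)$ such that $J^B$ has an $E$-c.e.\ $h$-trace. Consequently, a c.e.\ set $A$ satisfies $B\le_\SJT A$ if and only if it computes every member of $\II(B)$.
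\end{theorem}

So the cone above a c.e.\ set either contains a minimal pair or is an intersection of Turing upper cones. It also follows that for superhigh c.e.\ sets $B$ and $C$ we have $B\le_\SJT C$ if and only if $\II(B)\subseteq\II(C)$.

The pseudo-jump operator $\mathcal J$ used in \cite{DG} maps each set $A$ to a set $\mathcal J(A)>_\Tur A$ which is c.e.\ and strongly jump-traceable relative to $A$. In particular $\mathcal J(A)\le_\SJT A$. Hence cone avoidance fails for $\mathcal J$ even when the target $\halt$ is lowered.

\begin{corollary}
For every superhigh $\Delta^0_2$ set $B$ there is a superhigh c.e.\ set which is computable from every c.e.\ set $A$ with $\mathcal J(A)\ge_\Tur B$.
\end{corollary}

In Theorem~\ref{thm_main} the implications from (2) to (3) and from (3) to (4) are immediate. We prove that (4) implies (1) in Section~\ref{sec_mp}, building on the method of Lachlan \cite{Lachlan} and Yates \cite{Yates}. In Section~\ref{sec_main} we prove that (1) implies (2), together with Theorem~\ref{thm_ce}. From \cite{DG} we keep the idea that a number bound for the common lower bound descends through levels with ever smaller trace bounds. We organise this descent as a pinball machine in the style of Lerman \cite{Lerman}. The idea of testing one string on many inputs comes from the box-promotion method of \cite{CDG}, and inputs indexed by subsets appear in \cite{GN,DGT,GNT}. The new ingredient is a colouring of strings which makes such tests work although we have no control over $B$. This part of the proof needs no tree of strategies, so it also gives a short proof of Theorem~\ref{thm_DG}.

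Some restriction on $B$ is needed in Theorem~\ref{thm_main}: a sufficiently generic set $B$ is not high, and $\CC(B)$ is empty. We do not know whether the theorem holds for all $B$ with $\CC(B)\ne\emptyset$, nor whether Theorem~\ref{thm_ce} holds for all superhigh $\Delta^0_2$ sets.

\section{Minimal pairs}\label{sec_mp}

For the rest of the paper, $B$ is a $\Delta^0_2$ set and $\seq{B_s}$ is a computable sequence of strings converging to $B$, with $|B_s|=s$. If $B$ is c.e., we take $B_s$ to be the first $s$ bits of the stage $s$ version of an enumeration of $B$. In this section we prove the following.

\begin{proposition}\label{prop_mp}
If $B$ is not superhigh, then $\CC(B)$ contains a minimal pair.
\end{proposition}

\subsection{Discussion}

We first express superhighness in terms of the lengths of computations. For a string $\s$, we say that $J^\s(z)$ converges if the computation halts within $|\s|$ steps and consults only $\s$. Let $H_z$ be the set of minimal strings $\s$ for which $J^\s(z)$ converges. These sets are prefix-free and uniformly computable. Let
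\[ u(n)=\max\Big\{|\s| \,:\, \s\subset B\text{ and }\s\in\bigcup_{z<n}H_z\Big\}, \]
with $u(n)=0$ if there is no such string. We write $J^{\halt}(r)[s]$ for the usual stage $s$ approximation to $J^{\halt}(r)$.

\begin{lemma}\label{lem_uses}
$B$ is superhigh if and only if there is a computable function $n$ such that $J^{\halt}(r)<u(n(r))$ for all $r\in\dom J^{\halt}$.
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm_CS} in both directions. Let $T$ be a $B$-c.e.\ $g$-trace for $J^{\halt}$, with $g$ computable. Let $\Phi^B_e(\seq{r,j})$ wait for the $j$th element $v$ to be enumerated into $T(r)$, run for $v+1$ more steps, and halt. It suffices to take $n(r)$ greater than $\seq{e,\seq{r,j}}$ for all $j\le g(r)$.

Conversely, let $n$ be given. When $J^{\halt}(y)$ converges, $\halt$ can find a stage from which $J^{\halt}(y)[s]$ is always correct. Fix $e$ such that this stage is $J^{\halt}(\seq{e,y})$. Let $T(y)$ consist of the values $J^{\halt}(y)[\,|\s|\,]$, where $\s\subset B$ and $\s\in H_z$ for some $z<n(\seq{e,y})$. This is a $B$-c.e.\ trace for $J^{\halt}$, and $|T(y)|\le n(\seq{e,y})$.
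\end{proof}

Assume for the rest of this section that $B$ is not superhigh. We enumerate sets $A^0$ and $A^1$. When a string $\s\in H_z$ appears to be an initial segment of $B$, we appoint a \emph{marker} $x$, and keep $J^\s(z)$ in an $A^i$-c.e.\ trace for as long as $x\notin A^i$. If the approximation leaves $\s$, we want to enumerate $x$. The minimal pair requirements, on the other hand, preserve computations on the two sides in turn, and so keep wrong values in the traces.

A strategy can be allowed to do this only on inputs whose trace bound is large. It must therefore know which markers for the remaining, finitely many, inputs will be enumerated later. If we guessed this input by input, there would be too many strategies for the traces to pay for. Lemma~\ref{lem_uses} gives a cheaper guess. For some $r$, the number $J^{\halt}(r)$ bounds the lengths of all the correct strings for these inputs, so all longer strings are wrong. Checking a given $r$ takes two levels of the tree of strategies, however many inputs are involved.

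\subsection{Construction}

Let $\seq{\Psi^0_e,\Psi^1_e}_{e<\w}$ list all pairs of Turing functionals. We regard their outputs as finite or infinite binary strings, and assume that uses at stage $s$ are at most $s$. Let $\seq{\varphi_e}$ effectively list the partial computable functions whose domains are initial segments of $\w$. An \emph{$e$-box of level $k$} is a pair $(k,z)$ such that $\varphi_e(k)$ is defined and greater than $z$.

\subsubsection*{The tree}

The root is a tracing node for $0$. Outcomes are listed from left to right.
\begin{itemize}
\item A \emph{tracing node} for $e$ has one child, which is a first test for $(e,0)$.
\item A \emph{first test} for $(e,r)$ has outcomes $\infty$ and $\fin$. It tests the statement that $J^{\halt}(r)$ diverges. Its $\infty$-child is a first test for $(e,r+1)$, and its $\fin$-child is a second test for $(e,r)$.
\item A \emph{second test} $\tau$ for $(e,r)$ has outcomes $\infty$ and $\fin$. It tests the statement
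\begin{quote}
if $J^{\halt}(r)$ converges, $(k,z)$ is an $e'$-box with $e'\le e$ and $k\le|\tau|+1$, and $\s\in H_z$ is an initial segment of $B$, then $|\s|\le J^{\halt}(r)$.
\end{quote}
Its $\infty$-child is a preserving node for $(e,r)$, and its $\fin$-child is a first test for $(e,r+1)$.
\item A \emph{preserving node} for $(e,r)$ has outcomes $\infty$, $\hold$ and $\fin$. Its $\hold$-child is a leaf of the tree. Its other two children are tracing nodes for $e+1$.
\end{itemize}
Since $B\le_\Tur\halt$, the tested statements are uniformly $\Pi^0_2$. So there are uniformly computable sets $K_\tau$ such that $K_\tau$ is infinite exactly when the statement tested by $\tau$ is true.

At stage $s$ we define a node $\delta_s$. We call $s$ a \emph{$\nu$-stage} if $\nu\subseteq\delta_s$. A node is \emph{initialised} at stage $s$ if it lies to the right of $\delta_s$.

\subsubsection*{Markers and holds}

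A marker is a number appointed by a tracing node for a box $(k,z)$ and a side $i<2$. It has \emph{level} $k$ and carries a string from $H_z$. It is \emph{pending} until it is cancelled or enumerated into $A^i$. A pending marker is \emph{live} at stage $s$ if its string is an initial segment of $B_t$ for all $t$ from its appointment up to $s$. Otherwise it is \emph{dead}.

A preserving node $\alpha$ may have one \emph{hold} on each side. Its holds are located at the leaf $\conc{\alpha}{\hold}$. Until it is released, a hold \emph{restrains} those markers on its side which were appointed at a stage before it was taken, and whose level is at least the length of its leaf.

A preserving node $\alpha$ for $(e,r)$ \emph{distrusts} a marker at stage $s$ if:
\begin{itemize}
\item the marker has level at most $|\alpha|$ and was appointed by some $\rho\subset\alpha$;
\item $\alpha$ has not been initialised since the marker was appointed; and
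\item the marker's string is longer than $J^{\halt}(r)[s]$, read as $0$ if undefined.
\end{itemize}

\subsubsection*{Construction}

Let $i$ be the parity of the stage $s$. We start at the root and let nodes act in turn, until we reach a leaf or a node of length $s$. That node is $\delta_s$.

A tracing node $\rho$ for $e$ considers each $e$-box $(k,z)$ with $k\ge|\rho|$ which has appeared by stage $s$. Suppose that some $\s\in H_z$ is an initial segment of $B_s$, and that $\rho$ has no live marker for this box on side $i$. Then $\rho$ appoints such a marker, with string $\s$, choosing an unused number greater than $s$.

A test $\tau$ takes the outcome $\infty$ if $K_\tau$ meets $(s',s]$, where $s'$ is the previous $\tau$-stage of parity $i$, or $0$ if there is none. Otherwise it takes the outcome $\fin$.

A preserving node $\alpha$ for $(e,r)$, which has so far taken $\ell$ holds in total, acts as follows.
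\begin{enumerate}
\item If $\alpha$ has holds on both sides, and the one on side $i$ is the older, then it takes the outcome $\infty$.
\item Suppose that $\alpha$ has no hold on side $i$, that $\Psi^0_e(A^0)[s]$ and $\Psi^1_e(A^1)[s]$ extend a common string $\eta$ of length $\ell$, and that no pending marker on side $i$ which $\alpha$ distrusts lies below the use of $\eta$ on side $i$. Then $\alpha$ takes the outcome $\hold$.
\item Otherwise $\alpha$ takes the outcome $\fin$.
\end{enumerate}

We end the stage with three steps. First, we cancel all pending markers of nodes to the right of $\delta_s$, and release all holds \emph{on side $i$} at leaves to the right of $\delta_s$. In case (1) this releases the hold of $\alpha$ on side $i$. Second, if $\delta_s=\conc{\alpha}{\hold}$, then $\alpha$ takes a hold on side $i$, \emph{for} the string $\eta$. Third, we enumerate into $A^i$ every dead marker on side $i$ which is not restrained.

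\subsection{Justification}

A new hold may take over markers from holds that are being released. We must check that markers do not accumulate in this way.

\begin{lemma}\label{lem_markers}
For each tracing node, box of level $k$ and side $i$, at most $2^{3^k}$ markers are pending at the end of any stage.
\end{lemma}

\begin{proof}
We consider only markers for this node, box and side, and only holds on side $i$. At most one of these markers is live at any time. Markers are appointed, and holds are taken and released, only at stages of parity $i$. At the end of such a stage, every pending marker is live or restrained.

When a hold is taken, all holds to its right are released. So at any time the existing holds become younger from left to right, and when one is released, so are all younger ones. Charge each restrained pending marker to the oldest hold which restrains it. Then no marker is newly charged to a hold after the stage at which that hold is taken.

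List the leaves of length at most $k$ from right to left as $\lambda_0,\dots,\lambda_{N-1}$, so that $N\le3^k$. We show by induction on stages that a hold at $\lambda_j$ is charged with at most $2^j$ markers. Say the hold is taken at stage $s$. A marker charged to it was pending at the end of stage $s-2$. At that time the marker was either live, or charged to a hold which is released at stage $s$. Such a hold is located at some $\lambda_l$ with $l<j$. This gives at most $1+\sum_{l<j}2^l=2^j$ markers. So in all, at most $1+\sum_{j<N}2^j=2^N$ markers are pending.
\end{proof}

\subsection{Verification}

Call a node $\nu$ \emph{true} if it is initialised only finitely often and there are infinitely many $\nu$-stages of each parity. The root is true.

\begin{lemma}\label{lem_alternate}
Let $\alpha$ be a true preserving node. The holds which $\alpha$ takes after its last initialisation alternate between the sides, and none of them is released before the next is taken.
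\end{lemma}

\begin{proof}
Such a hold can be released only through case (1), which requires a younger hold. So it still exists when the next hold is taken. By case (2), the next hold is on the other side.
\end{proof}

\begin{lemma}\label{lem_true}
For every $e$ there is a true tracing node for $e$, and a true preserving node for some pair $(e,r)$. The number $J^{\halt}(r)$ is defined, and the statement tested by the parent of this preserving node holds.
\end{lemma}

\begin{proof}
The child of a true tracing node is true. If $\tau$ is a true test, then $\conc{\tau}{\infty}$ is true if $K_\tau$ is infinite, and $\conc{\tau}{\fin}$ is true otherwise. Let $\alpha$ be a true preserving node. Each outcome $\infty$ releases one of its holds, so if $\alpha$ takes finitely many holds then $\conc{\alpha}{\fin}$ is true. If it takes infinitely many, then by Lemma~\ref{lem_alternate} it releases holds on each side infinitely often, so $\conc{\alpha}{\infty}$ is true. Thus there is an infinite path of true nodes, and the tests on it have the correct outcomes.

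It remains to rule out that a true tracing node $\rho$, say for $e$, is followed on this path only by tests. In that case, let $n(r)$ be the largest of $0$ and the defined values $\varphi_{e'}(k)$ with $e'\le e$ and $k\le|\rho|+2r+3$. The function $n$ is computable, since each of $\varphi_0,\dots,\varphi_e$ is total or has finite domain. Whenever $J^{\halt}(r)$ converges, the path contains a second test for $(e,r)$, of length at most $|\rho|+2r+2$, whose statement fails. Hence $J^{\halt}(r)<u(n(r))$. By Lemma~\ref{lem_uses}, $B$ is superhigh, contrary to assumption.
\end{proof}

\subsubsection*{Traces}

\begin{lemma}\label{lem_traces}
$B\le_\SJT A^i$ for both $i<2$.
\end{lemma}

\begin{proof}
Given an order function $h$, choose $e$ such that $\varphi_e$ is total and increasing, and $h(\varphi_e(k))\ge2^{3^{k+1}}$ for all $k$. Let $\rho$ be a true tracing node for $e$. For $k>|\rho|$ and $\varphi_e(k-1)\le z<\varphi_e(k)$, consider the markers $x\notin A^i$ which $\rho$ appoints for $(k,z)$ on side $i$ after its last initialisation. Let $T(z)$ consist of the values $J^\s(z)$ for their strings $\s$. These sets are uniformly $A^i$-c.e. The markers in question stay pending forever, so $|T(z)|\le h(z)$ by Lemma~\ref{lem_markers}.

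If $\s\in H_z$ and $\s\subset B$, then $\rho$ eventually has a marker for $(k,z)$ on side $i$, with string $\s$, which stays live forever. So $J^B(z)\in T(z)$. We fill in the finitely many remaining sets $T(z)$ by hand.
\end{proof}

\subsubsection*{Preservation}

\begin{lemma}\label{lem_preserve}
If $\Psi^0_e(A^0)=\Psi^1_e(A^1)=X\in2^\w$, then $X$ is computable.
\end{lemma}

\begin{proof}
Let $\alpha$ be a true preserving node for $(e,r)$, and let $L=J^{\halt}(r)$. Let $t_0$ be the last stage at which $\alpha$ is initialised, or $0$ if there is none. Call a marker \emph{exceptional} if it is appointed by stage $t_0$, or if it is appointed by some $\rho\subset\alpha$, has level at most $|\alpha|$, and has a string of length at most $L$. There are only finitely many exceptional markers. Indeed, those of the second kind belong to finitely many nodes and boxes, and one which is appointed after $t_0$, once $B_s\rest L$ has settled, stays live forever. Choose $t_1>t_0$ after which $J^{\halt}(r)[s]=L$ and no exceptional marker is enumerated.

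Suppose that $\alpha$ takes a hold on side $i$ at a stage $t>t_1$, for a string whose use on side $i$ is $v$. We claim that no $x<v$ enters $A^i$ while this hold exists. Such a marker $x$ would have been appointed before stage $t$, say by $\rho$, and would not be exceptional. Since the hold does not restrain $x$, the level of $x$ is at most $|\alpha|$, and so $|\rho|\le|\alpha|$. The node $\rho$ is not to the left of $\alpha$, as $x$ was appointed after $t_0$. It is not to the right of $\alpha$, as $x$ was not cancelled at stage $t$. So $\rho\subset\alpha$. But then $\alpha$ distrusted $x$ at stage $t$, and would not have taken the hold.

Next we claim that $\alpha$ takes infinitely many holds. Suppose that it takes just $\ell$. By case (1), there is a side $i$ on which $\alpha$ eventually has no hold. Let $v$ be the true use of $X\rest\ell$ on side $i$. For case (2) to fail at all late $\alpha$-stages of parity $i$, there must be a marker $x<v$ on side $i$ which is pending forever and which $\alpha$ distrusts at late stages. Its string is longer than $L$. By the statement tested by the parent of $\alpha$, this string is not an initial segment of $B$, so $x$ eventually dies. Consider a later $\alpha$-stage of parity $i$. After the releases at that stage, any hold on side $i$ at a leaf of length at most $|\alpha|$ lies to the left of $\alpha$. It was therefore taken by stage $t_0$, before $x$ was appointed. So $x$ is not restrained and is enumerated, a contradiction.

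By the first claim and Lemma~\ref{lem_alternate}, the string of each hold taken by $\alpha$ after $t_1$ is still being computed on its side when the next hold is taken. So these strings form a computable increasing sequence, which is infinite by the second claim. Every initial segment of $X$ is eventually computed permanently, so the union of the sequence is $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_mp}]
If $B\le_\SJT\emptyset$, then $\CC(B)$ consists of all c.e.\ sets, and contains a minimal pair by \cite{Lachlan,Yates}. Otherwise, Lemma~\ref{lem_traces} shows that $A^0$ and $A^1$ are noncomputable members of $\CC(B)$. They form a minimal pair by Lemma~\ref{lem_preserve}.
\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_ce}}\label{sec_main}

From now on we assume that the $\Delta^0_2$ set $B$ is superhigh.

\subsection{Discussion}

Numbers enter the common lower bound $E$ by passing through gates $k,k-1,\dots,0$. For $A$ to compute $E$, it is enough that $A$ can enumerate the numbers which get stuck. At each gate a number waits for certain intervals of stages, called \emph{periods}, to end.

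A period can be infinite for two reasons. It may be kept going by a true initial segment of $B$. Every $A\in\CC(B)$ discovers this, because its trace eventually confirms that string. Or it may be kept going by a false string in the trace of some other c.e.\ set, which $A$ may be unable to recognise as permanent. We arrange that at gate $j$, the beginnings of the periods of the second kind are bounded by a list of polynomially many numbers which $\halt$ can enumerate. Suppose that a number is stuck on such a period. Since $B$ is superhigh, a period of the first kind will begin at gate $j-1$ while the number is waiting at gate $j$. Then $A$ knows that the number would not pass gate $j-1$, even if it were let through gate $j$.

The main difficulty is the polynomial bound. It must not depend on how many computations of $J^B$ are watched at gate $j$, since that number is chosen in response to the bound for gate $j+1$. When $B=\halt$, one can redefine the traced function at will, as in \cite{DG}. Here we cannot make $B$ change, and its approximation may return to strings which it has left. So we give strings colours from a finite set, and test every set of colours. A period will belong to a colour rather than to a string, and a false string will do no harm if it shares its colour with a true one.

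We use superhighness in the following form. Call a sequence $\seq{S_k}$ of finite sets \emph{small} if it is uniformly c.e.\ in $\halt$ and $|S_k|$ is bounded by a polynomial in $k$.

\begin{lemma}\label{lem_small}
There is a computable function $n_0$ such that for every small sequence $\seq{S_k}$, for almost all $k$, every element of $S_k$ is less than $u(n_0(k))$.
\end{lemma}

\begin{proof}
Take $n$ from Lemma~\ref{lem_uses} and let $n_0(k)=\max_{r\le2^k}n(r)$. Given a small sequence, fix $e$ such that $J^{\halt}(\seq{e,\seq{k,j}})$ is the $j$th element enumerated into $S_k$. For $j\le|S_k|$ the number $\seq{e,\seq{k,j}}$ is bounded by a polynomial in $k$, and so by $2^k$ when $k$ is large.
\end{proof}

\subsection{Construction}

\subsubsection*{Schedules}

A \emph{schedule} is a computable set of objects called \emph{periods}. Each period $P$ has a \emph{level} and a \emph{beginning} $b(P)$, both computable from $P$, and an \emph{end} $d(P)$ with $b(P)<d(P)\le\infty$. We require that from $s$ one can compute a finite list of all the periods which begin at $s$, and a finite list of all those which end at $s$. The period $P$ \emph{runs} at stage $s$ if $b(P)\le s<d(P)$. It is \emph{infinite} if $d(P)=\infty$.

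\begin{definition}\label{def_tame}
A schedule is \emph{tame} if there is a small sequence $\seq{S_k}$ with the following property. For every $A\in\CC(B)$ there is an $A$-c.e.\ set of infinite periods which, for each $k$, contains all infinite periods of level $k$ that begin after every element of $S_k$.
\end{definition}

Given a computable function $n$, we now build a schedule $\GG(n)$. Let
\[ Y_k=\bigcup_{z<n(k)}H_z \qquad\text{and}\qquad m(k)=2\,n(k)\big(1+(k+1)^2\big). \]
The \emph{colours} of level $k$ are the numbers less than $m(k)$.

\subsubsection*{Boxes}

In this section the \emph{boxes of level $k$} are the pairs $(k,z)$ with $z<n(k)$, together with the pairs $(k,F)$ where $F$ is a set of colours of level $k$. We treat the two kinds as distinct, and identify the boxes with the natural numbers by listing them level by level. The function which takes the value $k+1$ on the boxes of level $k$ is then an order function.

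Let $\seq{A^i,V^i}_{i<\w}$ effectively list all pairs consisting of a c.e.\ set $A^i$ and a sequence $V^i=\seq{V^i(q)}$ of uniformly $A^i$-c.e.\ sets of strings, with sizes bounded by this order function. We obtain the list by stopping each enumeration procedure, on any oracle, once it has produced the permitted number of elements. Let $V^i_s(q)$ be the result of $s$ steps of the procedure with oracle $A^i_s$. Thus $|V^i_s(q)|\le k+1$ for all $s$ and all boxes $q$ of level $k$. The \emph{use} of an element of $V^i_s(q)$ is the use of the computation which first produces it.

\subsubsection*{Colours and certificates}

The levels are treated independently, and level $k$ starts at stage $k$. It assigns permanent colours to some strings in $Y_k$. To each box $q$ of level $k$ we attach a prefix-free set $X_q\subseteq Y_k$:
\begin{itemize}
\item $X_{(k,z)}=H_z$;
\item $X_{(k,F)}$ consists of the minimal strings among those with a colour in $F$.
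\end{itemize}
The level also issues \emph{$i$-certificates} to strings, for $i\le k$. A certificate has a use $v$. If it is issued at stage $s$, then it is \emph{valid} at a stage $t\ge s$ if $A^i_t\rest v=A^i_s\rest v$. It is \emph{permanent} if it is valid at all $t\ge s$.

At a stage $s\ge k$, level $k$ does the following.
\begin{enumerate}
\item Declare $\s\in Y_k$ \emph{active} if $\s\subseteq B_s$, or if $\s$ has an earlier certificate which is valid at $s$. No string is active before stage $k$.
\item Give a colour to each active string which has none; we say that these strings are \emph{born} at $s$. The new colours are distinct from each other, and from the colours of all previously born strings which are active at $s-1$ or at $s$. Lemma~\ref{lem_colours} will show that this is possible.
\item For each $i\le k$ and each $\s\in Y_k$ with $\s\subseteq B_s$, check whether
\[ \tau\in V^i_s(q)\quad\text{for all boxes $q$ of level $k$ and all $\tau\in X_q$ with $\tau\subseteq\s$.} \]
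If so, issue an $i$-certificate to $\s$. Its use is the largest use of these finitely many facts.
\end{enumerate}
By the time a string has a colour, so do all its initial segments in $Y_k$. So step (3) is effective, and the sets $X_q$ are uniformly c.e. Hence the function $\theta$ which maps $q$ to the initial segment of $B$ in $X_q$, if there is one, is $B$-partial computable.

A colour is \emph{busy} at stage $s$ if it is the colour of a string active at $s$. For each colour $c$ of level $k$, and each maximal interval $[b,d)$ of stages at which $c$ is busy, the schedule $\GG(n)$ has one period of level $k$ with beginning $b$ and end $d$. We call $c$ the colour of this period.

\subsubsection*{The machine}

The gates of the machine are governed by the schedule $\GG=\GG(n_0)$, where $n_0$ is given by Lemma~\ref{lem_small}. Let $m_0$ be the corresponding function $m$. The machine takes as input an arbitrary tame schedule $\QQ$, whose periods we call \emph{balls}.

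For a ball $x$ of level $k$, let $a_{k+1}(x)=b(x)$ and $a_k(x)=d(x)$. For $j=k,k-1,\dots,0$ in turn, say that a period $P\in\GG$ of level $j$ \emph{detains} $x$ if $a_{j+1}(x)\le b(P)<a_j(x)$, and let
\[ a_{j-1}(x)=\max\Big(\{a_j(x)\}\cup\{d(P)\,:\,P\text{ has level $j$ and detains }x\}\Big). \]
These values may be $\infty$. For $0\le j\le k+1$, the ball is at \emph{position $j$} at stage $s$ if $a_j(x)\le s<a_{j-1}(x)$. In words, $x$ stays at position $k+1$ for as long as it runs. At a position $j\le k$, it waits for the end of all periods of level $j$ which began while it was at position $j+1$.

The position of a ball at a given stage is computable. So the set
\[ E(\QQ)=\{x\in\QQ\,:\,a_{-1}(x)<\infty\} \]
of balls which leave the machine is c.e. It contains no infinite period of $\QQ$. Every ball outside $E(\QQ)$ eventually stays at one position, which we call its \emph{final position}.

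\subsection{Justification}

We check that the construction of $\GG(n)$ can be carried out, and establish its properties. Colours and certificates below are those of a fixed level $k$.

\begin{lemma}\label{lem_colours}
There are always enough colours for step (2). At most $m(k)$ periods of level $k$ run at any stage.
\end{lemma}

\begin{proof}
Fix $z<n(k)$. At most one string in $H_z$ is an initial segment of $B_s$. A string in $H_z$ with an $i$-certificate valid at $s$ belongs to $V^i_s(k,z)$. So at most $1+(k+1)^2$ strings in $H_z$ are active at $s$. Hence at most $m(k)$ strings, including the newly born ones, are active at $s-1$ or at $s$. The second statement holds because periods which run at the same stage have different colours.
\end{proof}

Two facts follow directly from the instructions.
\begin{itemize}
\item[(F1)] If $\s$ is born at stage $s$, then $s\ge|\s|$, and a period of the colour of $\s$ begins at $s$. Hence if a colour is busy at all stages $t\ge s$, then every string of that colour is born by stage $s$.
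\item[(F2)] If a permanent $i$-certificate is issued to $\s$ at stage $s$, then one is also issued at stage $s$ to each initial segment of $\s$ in $Y_k$.
\end{itemize}

\begin{lemma}\label{lem_late}
If $u(n(k))>0$, then $\GG(n)$ has an infinite period $P$ of level $k$ with $b(P)\ge u(n(k))$.
\end{lemma}

\begin{proof}
The string $\s=B\rest u(n(k))$ belongs to $Y_k$ and is active at almost all stages. So its colour has an infinite period. By (F1), this period begins no earlier than the birth of $\s$, and so no earlier than $|\s|$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem_tame}
The schedule $\GG(n)$ is tame.
\end{lemma}

\begin{proof}
Let $F_k$ be the set of colours of level $k$ which are never given to an initial segment of $B$. Let $R_k$ be the set of strings in $X_{(k,F_k)}$ which receive a permanent certificate. Then $R_k\subseteq\bigcup_{i\le k}V^i(k,F_k)$, and so $|R_k|\le(k+1)^2$.

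Although we do not claim that $\halt$ can compute $F_k$, it can enumerate $R_k$, uniformly in $k$. It can recognise that a string $\tau$ receives a permanent certificate at a stage $s$. By (F2), the colours of the initial segments of $\tau$ in $Y_k$ are then busy from stage $s$ onwards. By (F1), all strings with these colours are born by stage $s$. Comparing these finitely many strings with $B$, the oracle $\halt$ determines which of these colours lie in $F_k$, and so whether $\tau\in X_{(k,F_k)}$.

No $\tau\in R_k$ is an initial segment of $B$. So $\halt$ can find the last stage $p(\tau)$ at which $\tau$ is an initial segment of the approximation to $B$. The sets $S_k=\{p(\tau):\tau\in R_k\}$ form a small sequence.

Let $P$ be an infinite period of level $k$ whose colour $c$ lies in $F_k$. By (F1), only finitely many strings have colour $c$. Each of them is an initial segment of $B_s$ for only finitely many $s$, and so receives only finitely many certificates. Since $c$ stays busy, one of these certificates is permanent. Say it is issued to $\s$ at stage $s$. Then $c$ is busy from stage $s$ onwards, so $b(P)\le s$. Let $\tau$ be the shortest initial segment of $\s$ with a colour in $F_k$. By (F2), $\tau\in R_k$. Since $\tau\subseteq\s\subseteq B_s$, we have $b(P)\le s\le p(\tau)$.

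So it suffices to show that each $A\in\CC(B)$ can enumerate a set of infinite periods which contains, for every $k$, the infinite periods of level $k$ with colours outside $F_k$. Fix $i$ such that $A^i=A$ and $V^i$ traces $\theta$. For $k\ge i$, enumerate a period of level $k$ if, while it is running, a permanent $i$-certificate is issued to a string of its colour. This condition is c.e.\ in $A$, and it implies that the period is infinite. Now suppose that $\s\in Y_k$ is an initial segment of $B$. If $\tau\subseteq\s$ and $\tau\in X_q$, then $\tau=\theta(q)\in V^i(q)$. So $\s$ receives a permanent $i$-certificate at every sufficiently late stage, and the infinite period of its colour is enumerated. Finally, add the finitely many infinite periods of levels below $i$.
\end{proof}

When $B$ is c.e., periods correspond to single strings.

\begin{lemma}\label{lem_labels}
Suppose that $B$ is c.e. Then the periods of level $k$ of $\GG(n)$ can be computably labelled by strings in $Y_k$, uniformly in $k$, so that for each $z<n(k)$:
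\begin{enumerate}
\item at any stage, at most $1+(k+1)^2$ running periods of level $k$ have labels in $H_z$; and
\item if $\s\in H_z$ and $\s\subset B$, then $\s$ labels an infinite period of level $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\s\in Y_k$, the stages $s\ge k$ with $\s\subseteq B_s$ form an interval. Each certificate of $\s$ is valid on an interval which begins in this one. So the stages at which $\s$ is active form an interval. By step (2), the intervals for two strings of the same colour are separated by a stage at which neither is active. Hence each period is the interval of activity of one string, born at its beginning. We take this string as its label. Now (2) is clear, and (1) follows from the count in the proof of Lemma~\ref{lem_colours}.
\end{proof}

\subsection{Verification}

Fix a tame schedule $\QQ$, and let $E=E(\QQ)$.

\subsubsection*{Counting the balls that get stuck}

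Let
\[ g(k)=\sum_{j=0}^{k+1}\ \prod_{l=j}^{k}m_0(l), \]
where the empty product is $1$. This computable function does not depend on $\QQ$.

\begin{lemma}\label{lem_count}
Let $Z$ be a set of balls of level $k$, at most $N$ of which run at any one stage. Then $|Z\setminus E|\le N g(k)$.
\end{lemma}

\begin{proof}
Let $N_j$ be the supremum, over all stages, of the number of members of $Z$ at position $j$. Then $N_{k+1}\le N$. A ball at position $j\le k$ at stage $s$ is detained by a period of level $j$ which is running at $s$. There are at most $m_0(j)$ such periods. Each of them detains only balls which were at position $j+1$ when it began. So $N_j\le m_0(j)N_{j+1}$. At most $N_j$ members of $Z$ have final position $j$, and summing over $j$ gives the bound.
\end{proof}

\subsubsection*{Reductions}

\begin{lemma}\label{lem_reduce}
$E\le_\Tur A$ for every $A\in\CC(B)$.
\end{lemma}

\begin{proof}
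Let $\seq{S_k}$ and $\seq{S^*_k}$ witness the tameness of $\GG$ and $\QQ$, and let $\GG_A$ and $\QQ_A$ be the corresponding $A$-c.e.\ sets of infinite periods. Let $W$ be the set of balls which belong to $\QQ_A$ or are detained by a member of $\GG_A$. Then $W$ is $A$-c.e.\ and disjoint from $E$. Since $E$ is c.e., it suffices to show that only finitely many balls lie outside $E\cup W$.

Let $D_j=S_j\cup S^*_{j-1}$, where $S^*_{-1}=\emptyset$. Suppose that $x\notin E\cup W$ has level $k$ and final position $j$. We claim that
\begin{equation}\label{eq_bound}
b(x)\le p\quad\text{for some }p\in D_j.
\end{equation}
If $j=k+1$, then $x$ is an infinite period outside $\QQ_A$, so $b(x)\le p$ for some $p\in S^*_k$. If $j\le k$, then $a_j(x)$ is finite and $a_{j-1}(x)$ is not, so some infinite period $P$ of level $j$ detains $x$. Since $P\notin\GG_A$, we have $b(x)\le b(P)\le p$ for some $p\in S_j$. This proves \eqref{eq_bound}.

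Let $M(p)$ be the largest finite value $a_l(y)$, over all $l$ and all balls $y$ with $b(y)\le p$, or $0$ if there is none. There are finitely many such balls, and $M\le_\Tur\halt$. Hence the sets
\[ S_l\cup\{M(p)\,:\,p\in D_{l+1}\}\qquad(l<\w) \]
form a small sequence. By Lemma~\ref{lem_small}, there is some $j_0$ such that for all $l\ge j_0$, every element of the $l$th set is less than $u(n_0(l))$.

Return to $x$, take $p$ as in \eqref{eq_bound}, and suppose that $j>j_0$. By Lemma~\ref{lem_late}, there is an infinite period $P'\in\GG$ of level $j-1$ which begins after $M(p)$ and after every element of $S_{j-1}$. The second property gives $P'\in\GG_A$. The first shows that $x$ is already at its final position $j$ when $P'$ begins, so $P'$ detains $x$. Thus $x\in W$, a contradiction.

So $j\le j_0$. By \eqref{eq_bound}, $b(x)$ is bounded by an element of the finite set $\bigcup_{j\le j_0}D_j$. Only finitely many balls begin so early.
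\end{proof}

It remains to choose the input to the machine.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Given Proposition~\ref{prop_mp}, we need only show that (1) implies (2). Let $\halt_s$ be the first $s$ bits of the stage $s$ version of an enumeration of $\halt$. For each $\s\in H_k$, the stages $s\ge k$ with $\s\subseteq\halt_s$ form an interval. If it is nonempty, make it a period of $\QQ$ of level $k$, labelled $\s$.

At most one period of level $k$ runs at any stage. So at most one is infinite, and $\halt$ can enumerate its beginning, uniformly in $k$. These beginnings form a small sequence which shows that $\QQ$ is tame, with the empty set serving for every $A$. By Lemma~\ref{lem_reduce}, every member of $\CC(B)$ computes $E=E(\QQ)$.

Let $T(k)$ consist of the values $J^\s(k)$, where $\s$ labels a ball of level $k$ outside $E$. These sets are uniformly $E$-c.e., and $|T(k)|\le g(k)$ by Lemma~\ref{lem_count}. If $J^{\halt}(k)$ converges, then the correct string labels an infinite period, which is not in $E$. So $T$ traces $J^{\halt}$, and $E$ is superhigh by Theorem~\ref{thm_CS}.
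\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ce}]
Let $B$ be c.e.\ and superhigh, and let $h$ be an order function. Choose an increasing computable function $n$ such that
\[ h(n(k-1))\ge\big(1+(k+1)^2\big)\,g(k)\qquad\text{for all }k\ge1. \]
Let $\QQ=\GG(n)$, which is tame by Lemma~\ref{lem_tame}, and let $E=E(\QQ)$. The gates are still governed by $\GG(n_0)$, so $g$ does not depend on $n$. By Lemma~\ref{lem_reduce}, $E\in\II(B)$.

For $k\ge1$ and $n(k-1)\le z<n(k)$, let $T(z)$ consist of the values $J^\s(z)$, where $\s\in H_z$ labels a ball of level $k$ outside $E$. By Lemmas~\ref{lem_labels} and~\ref{lem_count}, $|T(z)|\le h(z)$, and $T(z)$ contains $J^B(z)$ whenever this is defined. Filling in $T(z)$ by hand for $z<n(0)$ gives an $E$-c.e.\ $h$-trace for $J^B$.

Finally, if a c.e.\ set $A$ computes every member of $\II(B)$, then all these traces are $A$-c.e., so $B\le_\SJT A$. The converse holds by the definition of $\II(B)$.
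\end{proof}

\end{document}
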